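\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Berge's path partition conjecture]{Berge's path partition conjecture for quasi-transitive, semicomplete multipartite and subcubic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berge conjectured that every $k$-optimal path partition of a digraph has an orthogonal partial $k$-colouring. We first use a fixed point argument to prove this for digraphs in which every vertex has in-degree or out-degree at most one, and for all digraphs whose underlying graph is subcubic. We then prove it, together with the dual conjecture of Aharoni, Hartman and Hoffman, for all digraphs built by substitution from acyclic and semicomplete multipartite digraphs. These include the quasi-transitive digraphs. The results hold for every $k$.
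\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The theorems of Greene and Kleitman (see \cite{GK}, \cite{Gr}) compare unions of antichains in a finite poset with partitions into chains, and unions of chains with partitions into antichains. In an arbitrary digraph, the role of the chains is played by directed paths and that of the antichains by stable sets.

The \emph{$k$-norm} of a partition of a digraph into paths is the sum of $\min\{k,|P|\}$ over its paths $P$, where $|P|$ is the number of vertices. The partition is \emph{$k$-optimal} if its $k$-norm is as small as possible. In 1982 Berge (see \cite{B}) conjectured that for every $k$-optimal partition there are $k$ disjoint stable sets such that each path $P$ of the partition meets $\min\{k,|P|\}$ of them. Such a family of stable sets is said to be \emph{orthogonal} to the partition.

The dual conjecture is due to Aharoni, Hartman and Hoffman (see \cite{AHH}), and we call it the AHH conjecture. It says that if $m$ disjoint paths cover as many vertices as any $m$ disjoint paths can, then the vertex set has a partition into stable sets such that each of these sets $C$ meets $\min\{m,|C|\}$ of the paths.

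\subsection{}
Berge's conjecture is known for $k=1$ (see \cite{GM}, \cite{L}), for $k=2$ (see \cite{BH1}), when $k$ is at least the order of a longest path minus three (see \cite{He}), and when all the paths of the partition have at least $k$ vertices (see \cite{AH}). The classes of digraphs for which it is known for every $k$ include the bipartite digraphs (see \cite{B}), the acyclic digraphs (see \cite{AHH}, \cite{C}) and the locally in-semicomplete and out-semicomplete digraphs (see \cite{SLSL}). The AHH conjecture is also known for these classes, and \cite{SLSL} has a fuller list of cases.

Recently Lei, Shi and Yang (see \cite{LSY}) proved the two conjectures of Linial, which are numerical consequences of the two conjectures above. Their stable sets come from a depth-first search and have the required total size, but they need not be orthogonal to a prescribed family of paths.

\subsection{}
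We do not settle either conjecture in general. Our purpose is to prove them, for all values of the parameters, for some standard classes of digraphs in which they were, as far as we know, open.

A digraph is \emph{quasi-transitive} if the ends of every directed path on three vertices are adjacent, in either direction. This is the usual relaxation of the transitivity assumed by Greene and Kleitman. A digraph is \emph{semicomplete multipartite} if its underlying graph is complete multipartite. In Corollary \ref{classes} we prove that \emph{both conjectures hold for all quasi-transitive digraphs and all semicomplete multipartite digraphs}. This follows from Theorem \ref{subst}, which shows that a property implying both conjectures is preserved by substitution into an acyclic or a semicomplete multipartite digraph.

The proof of that theorem reads the colours from the dual of a network flow problem, as Frank did for posets in \cite{F}. Flows through the parts of a decomposable digraph, and the convexity that goes with them, were used by Bang-Jensen, Gutin and Yeo to find optimal paths and cycles (see \cite{BG}, \cite{BGY}).

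\subsection{}
Before that, in Theorem \ref{pivot}, we give a sufficient condition for orthogonality that applies to any digraph. It supplies the case of Theorem \ref{subst} that flows do not reach. It also shows (Corollary \ref{degree}) that \emph{Berge's conjecture holds if every vertex has in-degree or out-degree at most one, and if the underlying graph has maximum degree at most three}.

Here we improve a partition along an alternating trail, as in the approach of Berger and Hartman (see \cite{BH2}). The difficulty with that approach is that the exchange may create directed cycles. We use Brouwer's theorem to find a trail whose arcs all come from nearly equal potentials, and this closeness lets us exclude the cycles.

\section{Packs and Colourings}\label{notat}
All digraphs are finite and have no loops or parallel arcs. Two opposite arcs are allowed, and they form a cycle. Paths and cycles are directed, and a path has at least one vertex. Throughout, $D$ is a digraph with $n$ vertices.

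A \emph{pack} in $D$ is a set $\PP$ of vertex-disjoint paths, and $V(\PP)$ is the set of vertices that it covers. For $0\leq j\leq n$, we let $\lambda_j(D)$ be the largest value of $|V(\PP)|$ over the packs with $j$ paths. This sequence is nondecreasing, because we can add an uncovered vertex as a new path or else split a path. For the same reason $\lambda_{j+1}(D)>\lambda_j(D)$ whenever $\lambda_j(D)<n$.

\begin{defn}For an integer $k\geq0$, a pack $\PP$ is \emph{$k$-heaviest} if it maximizes
$$w_k(\PP)=|V(\PP)|-k|\PP|$$
among all packs, including the empty one.
\end{defn}
Every path of a $k$-heaviest pack has at least $k$ vertices, since otherwise we could delete it.

\begin{defn}\label{colourable}A $k$-heaviest pack $\PP$ is \emph{colourable} if, for every partition $\RR$ of $D-V(\PP)$ into paths, we can give colours from $\{1,\ldots,k\}$ to some of the vertices of $D$ so that
\begin{enumerate}[(i)]
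\item adjacent vertices never receive the same colour;
\item every path of $\PP$ contains all $k$ colours;
\item every vertex outside $V(\PP)$ is coloured, and the colours strictly increase along every path of $\RR$.
\end{enumerate}
The digraph $D$ is \emph{good} if the sequence $\lambda_0(D),\ldots,\lambda_n(D)$ is concave and, for every $k\geq 0$, every $k$-heaviest pack is colourable.
\end{defn}

\begin{lem}\label{implies}If every $k$-heaviest pack of $D$ is colourable, then Berge's conjecture holds for $D$ and $k$. If $D$ is good, then $D$ satisfies both conjectures.
\end{lem}
\begin{proof}Take a $k$-optimal partition. Let $\PP$ consist of its paths with more than $k$ vertices and let $\RR$ consist of the others, so that the $k$-norm is $n-w_k(\PP)$. Any pack $\PP'$, completed by one-vertex paths, gives a partition of $k$-norm at most $n-w_k(\PP')$. Hence $\PP$ is $k$-heaviest, and the colour classes of Definition \ref{colourable} are orthogonal to the partition.

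Now let $D$ be good and let $\PP$ be a pack of $m\geq1$ paths covering $\lambda_m(D)$ vertices. By concavity, $\PP$ is $k$-heaviest for $k=\lambda_m(D)-\lambda_{m-1}(D)$. We obtain $k$ disjoint stable sets, each meeting all $m$ paths. The vertices left uncoloured lie on paths of $\PP$, and we put each of them in a class by itself.
\end{proof}

\begin{lem}\label{small}If $k\leq1$, then every $k$-heaviest pack is colourable.\end{lem}
\begin{proof}A $0$-heaviest pack covers every vertex, so the empty colouring works. A $1$-heaviest pack, completed by one-vertex paths, is a partition of $D$ into the least possible number of paths. The strong form of the Gallai--Milgram theorem (see \cite{GM}, \cite{L}) says that some stable set meets every path of such a partition. This stable set contains all the vertices outside the pack, so in particular the paths of $\RR$ are single vertices.
\end{proof}

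\section{Potentials and a Fixed Point Argument}
In this section we fix a $k$-heaviest pack $\PP$ in $D$ and we let $S=V(D)\setminus V(\PP)$. A \emph{first}, \emph{last} or \emph{interior} vertex will always mean such a vertex of a path of $\PP$.

\begin{defn}An interior vertex $v$ of a path $P\in\PP$ is a \emph{pivot} if some cycle of $D$ contains arcs $uv$ and $vw$, where $u\notin V(P)$ and $w\in V(\PP)\setminus V(P)$.
\end{defn}

\begin{thm}\label{pivot}A $k$-heaviest pack without pivots is colourable.\end{thm}

By Lemma \ref{small} we can assume that $k\geq2$. In particular no vertex is both first and last.

\subsection{Constraints and Exchanges}
Let $X$ be a set of integer variables, one for each arc of $\PP$ and one for each vertex of $S$. We also use a \emph{ground} variable $x_0$, whose value is always $0$. A point $p\in\mathbb{Z}^X$ assigns two numbers $a(v)$, $b(v)$ to each vertex $v$ as follows:
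\begin{itemize}
\item if $uv$ is an arc of $\PP$, then $b(u)=a(v)=p_{uv}$;
\item if $v$ is first, then $a(v)=0$, and if $v$ is last, then $b(v)=k$;
\item if $s\in S$, then $a(s)=p_s$ and $b(s)=p_s+1$.
\end{itemize}
We consider four kinds of \emph{constraints}:
$$\begin{array}{lll}
\mathrm{start}(v): & 0\leq a(v) & \text{for $v$ not first},\\
\mathrm{end}(v): & b(v)\leq k & \text{for $v$ not last},\\
\mathrm{drop}(v): & b(v)-1\leq a(v)\quad & \text{for $v\in V(\PP)$},\\
\mathrm{arc}(uv): & b(u)\leq a(v) & \text{for an arc $uv$ of $D$ that is not an arc of $\PP$}.
\end{array}$$
Each side of a constraint is an element of $X\cup\{x_0\}$ plus a constant. We call the variable on the left the \emph{tail} of the constraint, and the one on the right its \emph{head}. The \emph{excess} at $p$ is the left side minus the right side, and the constraint is \emph{violated} if its excess is positive. We will not distinguish between an arc and its constraint.

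A \emph{circuit} is a cyclic sequence of constraints with distinct heads, in which the head of each is the tail of the next. The sum of the excesses along a circuit does not depend on $p$, and we call it the \emph{gain}.

Given a circuit $K$, we modify $\PP$ as follows. Delete the arcs of $\PP$ whose variables occur in $K$, and the vertices $v$ with $\mathrm{drop}(v)\in K$. Add the vertices of $S$ whose variables occur in $K$, and the arcs of $K$. We denote the resulting subdigraph of $D$ by $M(K)$.

\begin{lem}\label{exchange}If $K$ has positive gain, then $M(K)$ contains a cycle.\end{lem}
\begin{proof}Each variable of $K$ is the head of exactly one of its constraints and the tail of exactly one. Hence a dropped vertex loses its arcs in $\PP$ and is not an end of any arc of $K$, and all in-degrees and out-degrees in $M(K)$ are at most one. So $M(K)$ is a disjoint union of cycles and of some number $m'$ of paths. Let $m=|\PP|$.

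We compute the gain. The variable of an arc of $\PP$ contributes $0$, each added vertex of $S$ contributes $1$, and each dropped vertex contributes $-1$. If $K$ avoids $x_0$, there is nothing else, and $m'=m$. Otherwise $K$ leaves $x_0$ either by a start constraint or through the number $b(v)=k$ of a last vertex. It returns either by an end constraint or through the number $a(v)=0$ of a first vertex. Counting the vertices of in-degree zero, we get
$$\begin{array}{c|cccc}
 & \text{start, end} & \text{start, first} & \text{last, end} & \text{last, first}\\ \hline
\text{contribution of } x_0 & -k & 0 & 0 & k\\
m'-m & 1 & 0 & 0 & -1
\end{array}$$
In all cases the gain is $|V(M(K))|-km'-w_k(\PP)$. If $M(K)$ had no cycle, it would be a pack contradicting the choice of $\PP$.
\end{proof}

\subsection{A Labelling Lemma}
We use the standard triangulation of the cube $B=[-1,k+1]^X$. Its vertices are the integer points, and any two vertices of a simplex differ by a vector in $\{0,1\}^X$ or by the negative of such a vector. The next statement is a version of Kuhn's cubical Sperner lemma (see \cite{Ku}).

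\begin{lem}\label{label}Label each integer point $p$ of $B$ by an element of $X\cup\{x_0\}$. Suppose that $p_x\leq k$ whenever the label is $x\in X$, and that all coordinates of $p$ are nonnegative whenever the label is $x_0$. Then every label occurs among the vertices of some simplex.
\end{lem}
\begin{proof}Let $f(p)$ be obtained from $p$ by adding $1$ to the coordinate $x$ if the label is $x\in X$, and by subtracting $1$ from every coordinate if the label is $x_0$. Then $f(p)\in B$. Extend $f$ affinely over each simplex, and take a fixed point, which exists by Brouwer's theorem. Write it as a convex combination of the vertices of a simplex, and let $\theta_x$ be the total weight of the vertices labelled $x$. The fixed point equation says that $\theta_x=\theta_{x_0}$ for all $x\in X$. Since the weights add up to $1$, they are all positive.
\end{proof}

\begin{rem}\label{near}Between two vertices of a simplex, the difference of two variables in $X\cup\{x_0\}$ changes by at most one. So, if a strict inequality between two of the numbers $a(v)$, $b(v)$ holds at one vertex of a simplex, then the weak inequality holds at all of its vertices. In the same way, a constraint that is violated at one vertex has nonnegative excess at all of them.
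\end{rem}

\subsection{Proof of Theorem \ref{pivot}}
Let $\RR$ be a partition of $D[S]$ into paths, and suppose that there is no colouring as in Definition \ref{colourable}. As in the usual proof of the Gallai--Roy theorem, we take a maximal acyclic spanning subdigraph $F$ of $D[S]$, and we choose it to contain $\RR$. The arcs of $F$ and the arcs from $V(\PP)$ to $S$ will be called \emph{fixed}. Together with the arcs of $\PP$, they form an acyclic digraph.

At each integer point $p$ of $B$ we \emph{select} a violated constraint, using the first of the following rules that applies.
\begin{enumerate}
\item If a start constraint is violated, select one.
\item If an end constraint is violated, select one.
\item If a drop constraint or a fixed arc is violated, select one.
\item Otherwise, select a conflict arc, defined as follows.
\end{enumerate}
In case (4), give each $s\in S$ the colour $b(s)\in\{1,\ldots,k\}$. For $P\in\PP$ and $1\leq j\leq k$, give the colour $j$ to the latest vertex $v$ of $P$ with $a(v)<j$. Then $b(v)\geq j$, and since $\mathrm{drop}(v)$ holds we have
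\begin{equation}\label{ascent}a(v)=j-1,\quad b(v)=j,\quad\text{and}\quad a(y),b(y)\geq j\ \text{ for all $y$ after $v$ on $P$}.\end{equation}
In particular, different colours go to different vertices of $P$. Conditions (ii) and (iii) of Definition \ref{colourable} hold, so some arc $uv$ has both ends of the same colour. We call such an arc a \emph{conflict arc}. It is violated, because $b(u)=b(v)=a(v)+1$.

Colours strictly increase along fixed arcs. Moreover, the ends of any arc of $D[S]$ are joined by a path of $F$, by maximality. Therefore the head of a conflict arc lies on a path of $\PP$. Its tail does not lie on that path, which contains each colour only once.

Label $p$ by the head of its selected constraint. Rules (1) and (2) guarantee the hypotheses of Lemma \ref{label}, and we let $\sigma$ be a simplex on which all labels occur. Starting from any variable, pass repeatedly to the tail of a constraint that is selected on $\sigma$ and has the current variable as its head. This produces a circuit $K$ of selected constraints. By Remark \ref{near},
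\begin{equation}\label{nonneg}\text{every constraint of $K$ has nonnegative excess at every vertex of $\sigma$.}\end{equation}
Each of them is violated at some vertex of $\sigma$, so $K$ has positive gain.

Consider any cycle $\Gamma$ of $D$ made of arcs of $\PP$ and arcs of $K$. It must contain conflict arcs. Let these be $e_1,\ldots,e_r$ in cyclic order, with indices modulo $r$. Write $e_i=u_iv_i$, and let $p_i$ be the vertex of $\sigma$ at which $e_i$ is selected. We call $v_i$ a \emph{corner} of $\Gamma$ if $v_i=u_{i+1}$.

If $v_i$ is not a corner, then between $v_i$ and $u_{i+1}$ the cycle follows the path of $\PP$ through $v_i$, and then possibly some fixed arcs. All fixed arcs are satisfied at $p_i$, so \eqref{ascent} gives
\begin{equation}\label{step}a(u_{i+1})>a(u_i)=a(v_i)\qquad\text{at }p_i.\end{equation}
By Remark \ref{near}, it follows that
\begin{equation}\label{weak}a(u_{i+1})\geq a(u_i)\quad\text{and}\quad a(u_{i+1})\geq a(v_i)\qquad\text{at every vertex of }\sigma.\end{equation}

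\begin{claim}\label{corner}Every such cycle $\Gamma$ has a corner, and every corner is first or last.\end{claim}
\begin{proof}[Proof of Claim]Without corners, \eqref{step} and \eqref{weak} would give $a(u_1)<a(u_2)\leq\ldots\leq a(u_1)$ at $p_1$. An interior corner would be a pivot.
\end{proof}

Now let $\Gamma$ be a cycle in $M(K)$, which exists by Lemma \ref{exchange}. An arc entering a first vertex has head variable $x_0$, and an arc leaving a last vertex has tail variable $x_0$. So $K$ has at most one arc of each of these kinds, and $\Gamma$ has at most two corners.

Suppose that there are two, a first vertex $v_i$ and a last vertex $v_l=u_{l+1}$. The ends of $e_i$ have colour $1$ at $p_i$, and those of $e_{l+1}$ have colour $k$ at $p_{l+1}$, so $i\neq l+1$. None of $v_{l+1},\ldots,v_{i-1}$ is a corner. Hence at $p_{l+1}$ we have
$$a(u_i)\geq a(u_{l+2})>a(u_{l+1})=k-1\geq1.$$
But $a(u_i)=0$ at $p_i$, and this contradicts Remark \ref{near}.

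So there is exactly one corner, and we number the arcs so that it is $v_r=u_1$. Then $r\geq2$, and \eqref{step} and \eqref{weak} give
\begin{equation}\label{around}a(u_r)\geq a(v_1)\quad\text{at every vertex of $\sigma$, with strict inequality at }p_1.\end{equation}
The circuit $K$ passes through $x_0$, and we read it as a sequence from $x_0$ to $x_0$. We are going to shorten it.

\emph{Case 1: the corner is a first vertex.} Then $K$ ends with $e_r$. Let $K'$ be the circuit obtained by replacing the initial part of $K$, up to and including $e_1$, by $\mathrm{start}(v_1)$. At $p_1$ the ends of $e_1$ have colour $1$, so $a(v_1)=0$ and the new constraint has excess $0$. Since $b(u_r)>a(u_r)$ at $p_r$, Remark \ref{near} and \eqref{around} give $b(u_r)\geq a(u_r)\geq1$ at $p_1$. So $e_r$ is violated at $p_1$, and by \eqref{nonneg} the gain of $K'$ is positive. No arc of $K'$ leaves a last vertex. The only first vertex entered by an arc of $K'$ is $v_r$, and no arc of $K'$ leaves $v_r$.

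\emph{Case 2: the corner is a last vertex.} Then $K$ begins with $e_1$. Let $K'$ be obtained by replacing the final part of $K$, from $e_r$ on, by $\mathrm{end}(u_r)$. At $p_r$ we have $b(u_r)=k$, so the new constraint has excess $0$. At the same point $a(v_1)\leq a(u_r)=k-1$ by \eqref{around}, so $e_1$ is violated. Again the gain of $K'$ is positive. No arc of $K'$ enters a first vertex. The only last vertex left by an arc of $K'$ is $v_r$, and no arc of $K'$ enters $v_r$.

In both cases $M(K')$ contains a cycle, by Lemma \ref{exchange}. This cycle is made of arcs of $\PP$ and arcs of $K$, and no first or last vertex can be a corner of it. This contradicts Claim \ref{corner} and proves the theorem. \qed

\subsection{Consequences}
A pivot requires two paths of the pack, so we immediately get the following.
\begin{cor}\label{one}In any digraph, a $k$-heaviest pack with at most one path is colourable.\end{cor}

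\begin{cor}\label{degree}Berge's conjecture holds for every $k$ if
\begin{enumerate}[(a)]
\item every vertex of $D$ has in-degree at most one or out-degree at most one; or
\item the underlying simple graph of $D$ has maximum degree at most three.
\end{enumerate}
\end{cor}
\begin{proof}A pivot has at least two in-neighbours and at least two out-neighbours, so (a) follows from Theorem \ref{pivot} and Lemma \ref{implies}.

For (b), fix a $k$-optimal partition. From each pair of opposite arcs, delete one that the partition does not use. The partition is still $k$-optimal, the stable sets are unchanged, and the new digraph satisfies (a).
\end{proof}

\section{Substitution}
\subsection{Absorbing Digraphs}
Let $R$ be a digraph on $\{1,\ldots,r\}$ and let $D_1,\ldots,D_r$ be disjoint nonempty digraphs. The digraph $R[D_1,\ldots,D_r]$ is obtained from their union by adding all arcs from $D_i$ to $D_j$, for each arc $ij$ of $R$. If the $D_i$ have no arcs, it is called an \emph{extension} of $R$.

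\begin{defn}The digraph $R$ is \emph{absorbing} if the following holds in every extension of $R$: whenever one path and any number of cycles are pairwise disjoint, the union of their vertex sets is the vertex set of a path.
\end{defn}

\begin{lem}\label{absorb}Acyclic digraphs, directed cycles and semicomplete multipartite digraphs are absorbing.\end{lem}
\begin{proof}An extension of an acyclic digraph has no cycles.

In an extension of a directed cycle, every cycle meets every $D_i$. Given a path and a cycle disjoint from it, choose a vertex $v$ of the path and a vertex $v'$ of the cycle in the same $D_i$. Follow the path up to $v$, go to the successor of $v'$, follow the cycle up to $v'$, and continue with the rest of the path. We can absorb the cycles one at a time in this way.

Extensions and induced subdigraphs of semicomplete multipartite digraphs are semicomplete multipartite. The last case is then Gutin's theorem (see \cite{Gu}, \cite{BGbook}): if the vertex set of a semicomplete multipartite digraph can be partitioned into one path and some cycles, then the digraph has a Hamiltonian path.
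\end{proof}

\begin{thm}\label{subst}If $R$ is absorbing and $D_1,\ldots,D_r$ are good, then $R[D_1,\ldots,D_r]$ is good.
\end{thm}

\subsection{Proof of Theorem \ref{subst}}
Let $D=R[D_1,\ldots,D_r]$, let $n_i=|V(D_i)|$, and put
$$\delta_{i,l}=\lambda_l(D_i)-\lambda_{l-1}(D_i),\qquad 1\leq l\leq n_i.$$
Since $D_i$ is good, $\delta_{i,1}\geq\delta_{i,2}\geq\ldots\geq\delta_{i,n_i}$.

We define a network $N$ with nodes $s$, $t$ and $i^-$, $i^+$ for $1\leq i\leq r$. It has
\begin{itemize}
\item arcs $si^-$ and $i^+t$ for all $i$, and an arc $i^+j^-$ for each arc $ij$ of $R$, all with infinite capacity and profit $0$;
\item for each $i$, $n_i$ parallel arcs from $i^-$ to $i^+$, with capacity $1$ and with profits $\delta_{i,1},\ldots,\delta_{i,n_i}$.
\end{itemize}
We use the standard facts on optimal flows (see \cite[Chapter 9]{AMO}), stated for profits in place of costs. For $0\leq j\leq n$, let $\varphi(j)$ be the largest profit of a flow of value $j$ from $s$ to $t$. This maximum is attained by an integral flow. The function $\varphi$ is concave, because the average of two flows is a flow.

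Let $\PP$ be a pack of $D$ with $j$ paths. The maximal subpaths of its paths that lie in $D_i$ form a pack $\PP_i$ of $D_i$. By following the paths from part to part, we get a flow $f_\PP$ of value $j$, which we route through the first $|\PP_i|$ arcs from $i^-$ to $i^+$. Its profit is
\begin{equation}\label{profit}\sum_i\lambda_{|\PP_i|}(D_i)\geq\sum_i|V(\PP_i)|=|V(\PP)|.\end{equation}

\begin{claim}\label{realize}For every integral flow of value $j\geq1$ and profit $q$, there is a pack of $j$ paths in $D$ that covers at least $q$ vertices.\end{claim}
\begin{proof}[Proof of Claim]Suppose that $y_i$ units pass from $i^-$ to $i^+$. Choose $y_i$ disjoint paths in $D_i$ covering $\lambda_{y_i}(D_i)$ vertices. Since the $\delta_{i,l}$ are nonincreasing in $l$, the chosen paths cover at least $q$ vertices in all.

Regard each chosen path as a single vertex of an extension of $R$, and assign the $y_i$ units through $i^-$ and $i^+$ to the $y_i$ vertices that come from $D_i$. The flow then partitions these vertices into $j$ paths and some cycles. As $j\geq1$ and $R$ is absorbing, all the cycles can be merged into one of the paths. Expanding each vertex to the path it represents gives the required pack.
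\end{proof}

By \eqref{profit} and the claim, $\lambda_j(D)=\varphi(j)$ for $1\leq j\leq n$, while $\lambda_0(D)=0\leq\varphi(0)$. Lowering the first term of a concave sequence keeps it concave, so the sequence $\lambda_j(D)$ is concave.

Now let $\PP$ be a $k$-heaviest pack of $D$ and let $\RR$ be a partition of $D-V(\PP)$ into paths. By Corollary \ref{one}, we can assume that $|\PP|\geq2$. Add to $N$ an arc $ts$ of infinite capacity and profit $-k$, and complete $f_\PP$ to a circulation by sending $|\PP|$ units along it.

By Claim \ref{realize}, an integral circulation with at least one unit on $ts$ has profit at most $w_k(\PP)$. Applying this to $f_\PP$ shows that equality holds in \eqref{profit}. So $f_\PP$ has profit $w_k(\PP)$, and
\begin{equation}\label{full}|V(\PP_i)|=\lambda_{|\PP_i|}(D_i)\qquad\text{for all }i.\end{equation}

The residual network of $f_\PP$ has no cycle of positive profit. Indeed, sending one unit around a simple cycle of this kind would increase the profit and would leave at least $|\PP|-1\geq1$ units on $ts$. Hence there is an integer function $\pi$ on the nodes, with $\pi(s)=0$, such that $\pi(z)-\pi(y)$ is at least the profit of $yz$ for every residual arc $yz$. The arc $ts$ is residual in both directions, so $\pi(t)=k$. Put
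$$a_i=\pi(i^-),\qquad b_i=\pi(i^+),\qquad k_i=b_i-a_i.$$
The other arcs of infinite capacity give
\begin{equation}\label{order}a_i\geq0,\qquad b_i\leq k,\qquad b_i\leq a_j\quad\text{for each arc $ij$ of $R$},\end{equation}
with equality whenever the corresponding arc of $N$ carries flow. The parallel arcs give
\begin{equation}\label{slope}\delta_{i,l}\geq k_i\quad\text{for }l\leq|\PP_i|,\qquad\delta_{i,l}\leq k_i\quad\text{for }l>|\PP_i|.\end{equation}

We colour no vertex of $D_i$ if $k_i\leq0$. If $k_i\geq1$, then \eqref{full} and \eqref{slope} show that $\PP_i$ is a $k_i$-heaviest pack of $D_i$. The maximal subpaths of the paths of $\RR$ that lie in $D_i$ form a partition $\RR_i$ of $D_i-V(\PP_i)$. Since $D_i$ is good, it has a colouring as in Definition \ref{colourable} for $\PP_i$ and $\RR_i$. We add $a_i$ to all of its colours, so that they become $a_i+1,\ldots,b_i$. By \eqref{order} these lie in $\{1,\ldots,k\}$. It remains to check the three conditions for $D$.

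(i) Inside each $D_i$ the colouring is proper. If an arc goes from $D_i$ to $D_j$ with $i\neq j$, then $b_i\leq a_j$, so all the colours in $D_i$ are smaller than all the colours in $D_j$.

(ii) Suppose that $P\in\PP$ runs through $D_{i_1},\ldots,D_{i_h}$ in this order, possibly with repetitions. The equality cases of \eqref{order} give
$$a_{i_1}=0,\qquad b_{i_l}=a_{i_{l+1}}\quad(1\leq l<h),\qquad b_{i_h}=k.$$
Given a colour $c$, let $l$ be the least index with $b_{i_l}\geq c$. Then $a_{i_l}<c\leq b_{i_l}$, so the $l$-th piece of $P$, which belongs to $\PP_{i_l}$, contains the colour $c$.

(iii) If $D_i$ has a vertex outside $V(\PP)$, then $\lambda_{|\PP_i|}(D_i)<n_i$ by \eqref{full}. So $|\PP_i|<n_i$ and $k_i\geq\delta_{i,|\PP_i|+1}\geq1$, and that vertex is coloured. Along a path of $\RR$ the colours increase inside each piece by construction, and from one piece to the next by the argument for (i).

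Therefore $\PP$ is colourable and $D$ is good. \qed

\subsection{Quasi-transitive and Semicomplete Multipartite Digraphs}
Let $\CC$ be the smallest class of digraphs that contains all digraphs with a Hamiltonian path, and that contains $R[D_1,\ldots,D_r]$ whenever $D_1,\ldots,D_r\in\CC$ and $R$ is acyclic, a directed cycle or semicomplete multipartite.

\begin{cor}\label{classes}Every digraph in $\CC$ satisfies Berge's conjecture for all $k$ and the AHH conjecture for all $m$. In particular, both conjectures hold for all semicomplete multipartite digraphs and all quasi-transitive digraphs.
\end{cor}
\begin{proof}If $D$ has a Hamiltonian path, then the sequence $\lambda_j(D)$ is $0,n,\ldots,n$, and for $k\geq1$ a $k$-heaviest pack has at most one path. So $D$ is good by Lemma \ref{small} and Corollary \ref{one}. By Lemma \ref{absorb} and Theorem \ref{subst}, every digraph in $\CC$ is good, and Lemma \ref{implies} applies.

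Taking the $D_i$ to be single vertices shows that $\CC$ contains the semicomplete multipartite digraphs. Bang-Jensen and Huang proved (see \cite{BJH}) that a quasi-transitive digraph with at least two vertices has the form $R[D_1,\ldots,D_r]$, where $r\geq2$, each $D_i$ is quasi-transitive, and $R$ is either transitive and acyclic, or semicomplete. A semicomplete digraph is semicomplete multipartite with parts of size one. By induction on the number of vertices, $\CC$ contains the quasi-transitive digraphs.
\end{proof}

\appendix
\section{Example of the colouring}
Let $R$ be the directed cycle $1\to2\to3\to1$. Let $D_1$ consist of five disjoint arcs $x_lx'_l$, $1\leq l\leq5$, and let $D_2=\{y_1,y_2\}$ and $D_3=\{z_1,z_2\}$ have no arcs. Then $D=R[D_1,D_2,D_3]$ is a strongly connected quasi-transitive digraph with $14$ vertices.

Between two visits to $D_1$ a path must use a vertex of $D_2$, so a pack of $j$ paths has at most $j+2$ pieces in $D_1$. It follows that
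$$\lambda_1(D)=10,\qquad\lambda_2(D)=12,\qquad\lambda_3(D)=14.$$
For $k=2$ the largest value of $w_2$ is $8$. Hence the partition
$$x_1x'_1y_1z_1x_2x'_2,\qquad x_3x'_3y_2z_2x_4x'_4,\qquad x_5x'_5,$$
whose $2$-norm is $6=14-8$, is $2$-optimal.

Let $\PP$ consist of the first two paths. Then $|\PP_1|=4$ and $|\PP_2|=|\PP_3|=2$. The profits are $\delta_{1,1}=\ldots=\delta_{1,5}=2$, followed by zeros, and $\delta_{i,1}=\delta_{i,2}=1$ for $i=2,3$. A solution of \eqref{order} and \eqref{slope} is
$$(a_1,b_1)=(0,2),\qquad(a_2,b_2)=(2,1),\qquad(a_3,b_3)=(1,0).$$
So $k_1=2$ and $k_2=k_3=-1$, and only $D_1$ is coloured. We obtain the stable sets $\{x_1,\ldots,x_5\}$ and $\{x'_1,\ldots,x'_5\}$, and each of the three paths meets both of them.

\end{document}
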